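\documentclass[12pt]{iopart}
\begin{document}

\title[On the marginal dimensions of frustrated spin systems]{On the
marginal dimensions of frustrated spin systems: an exact double zero
and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $O(N)\times O(2)$ model of a frustrated magnet has three marginal
order parameter dimensions, $N_{c_1}<N_{c_2}<N_{c_3}$. We show that
the middle one has the form $N_{c_2}=2+K(\alpha/\nu)^2$, where
$\alpha$ and $\nu$ are exponents of the $XY$ model in the same space
dimension and $K$ is smooth and positive. Dividing this double zero
out of the six-loop pseudo-$\varepsilon$ expansion, we obtain
$N_{c_2}=2.0039(7)$ for $d=3$. The error is more than fifty times
smaller than that of the direct summation and resolves the difference
$N_{c_2}-2$. Published Monte Carlo exponents also give
$N_{c_1}=1.440(5)$. The estimate of $N_{c_3}$ is not improved.
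\end{abstract}

\maketitle

\section{Introduction} \label{I}

In a field theory with several couplings, the fixed points (FPs) of
the renormalization group (RG) may exchange stability, or merge and
leave the real plane, as the number $N$ of field components varies.
The values of $N$ at which this happens are called marginal
dimensions. They are universal, and they decide whether a continuous
transition is possible. A familiar example is $N_c^{\rm cub}\simeq2.9$,
above which cubic anisotropy destabilizes the $N$-vector model
\cite{review}.

The $O(N)\times O(2)$ model of stacked triangular antiferromagnets and
helimagnets \cite{Kawamura88,DMT04} has three marginal dimensions.
Holovatch, Ivaneyko and Delamotte \cite{HID} derived their six-loop
pseudo-$\varepsilon$ expansions at $d=3$ and found
\begin{equation} \label{old}
N_{c_3}=6.23(21),\qquad N_{c_2}=1.99(4),\qquad N_{c_1}=1.43(2).
\end{equation}
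Later work supports $N_{c_3}\simeq6$. The six-loop
$\varepsilon$-expansion gives $5.96(19)$ \cite{KKS}, the
nonperturbative RG (NPRG) at order $\partial^2$ gives $6.0(7)$
\cite{SDW,FDR}, and functional dimensional regularization (FDR) gives
$6.06$ \cite{FDR}. The conformal bootstrap yields the bound
$N_{c_3}>3.78$ \cite{Reehorst}.

The situation is worse for $N_{c_2}$, which limits the continuous
transition into the collinear phase (see Table \ref{tab1}). At $N=2$
the model maps onto two coupled $XY$ models, and this implies
$N_{c_2}\geq2$ \cite{AS94}. The five- and six-loop
$\varepsilon$-expansions violate this bound by at least ten times
their nominal errors, as their authors point out \cite{CP04,KKS}. The
interval in (\ref{old}) leaves the sign of $N_{c_2}-2$ open. A direct
analysis of the $3d$ series is reported to place $N_{c_2}$ slightly
above 2 \cite{CP04}. So does FDR, which has been worked out in the
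local potential approximation (LPA) and has no estimate of its
systematic error. Ten-loop $3d$ series have also been reported
recently \cite{Ribeca}. We know of them only through the account in
Ref. \cite{FDR}, and we neither use them nor compare with them.

Here we determine $N_{c_2}-2$ by isolating the reason why it is small.
Three ingredients are known. The first is the mapping just mentioned.
The second is that $\alpha$ governs the stability of decoupled FPs
\cite{Sak}. The third is the remark of Pelissetto, Rossi and Vicari
\cite{PRV01} that two FPs of the $N=2$ model therefore exchange
stability at a space dimension above three. We follow this exchange
away from $N=2$, in the manner of bifurcation theory \cite{Gukov}, and
find that it forces a double zero of $N_{c_2}-2$. We have not found
this factorization, or an estimate based on it, in the literature.

In section \ref{II} we derive the factorization and the expansions
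that follow from it. Section \ref{III} contains the numerical
estimates, and section \ref{IV} the conclusions.

\begin{table}[htp]
\caption{\label{tab1} Estimates of $N_{c_2}$ at $d=3$. The exact bound
is $N_{c_2}\geq2$.}
\begin{indented} \item[]
\begin{tabular}{|l|l|l|}
\hline
Method & Ref. & $N_{c_2}$ \\
\hline
fixed $3d$, 3 loops & \cite{AS94} & 1.96 \\
$\varepsilon$-expansion, 3 loops & \cite{ASV95} & 2.03(1) \\
$\varepsilon$-expansion, 5 loops & \cite{CP04} & 1.968(1) \\
$\varepsilon$-expansion, 6 loops & \cite{KKS} & 1.970(3) \\
pseudo-$\varepsilon$ expansion, 6 loops & \cite{HID} & 1.99(4) \\
NPRG, order $\partial^2$ & \cite{SDW,FDR} & 1.5(3) \\
FDR, LPA & \cite{FDR} & 2.0007 \\
\hline
factorized pseudo-$\varepsilon$ expansion & this work & 2.0039(7) \\
\hline
\end{tabular}
\end{indented}
\end{table}

\section{The model and the factorized pseudo-$\varepsilon$ expansion}
\label{II}

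The model involves two $N$-component fields $\phi_1$, $\phi_2$ with
the effective Hamiltonian \cite{Kawamura88}
\begin{eqnarray}\nonumber
{\mathcal H}&=&\int{\rm d}^dx\Big\{\frac12\sum_{i=1,2}
[(\nabla\phi_i)^2+m_0^2\phi_i^2]
+\frac{u_0}{4!}(\phi_1^2+\phi_2^2)^2 \\ \label{H}
&&+\frac{v_0}{4!}[(\phi_1\cdot\phi_2)^2-\phi_1^2\phi_2^2]\Big\}.
\end{eqnarray}
Besides the Gaussian and the $O(2N)$-symmetric FPs, it has a pair of
FPs with $v\neq0$. The pair is real for $N>N_{c_3}$, complex for
$N_{c_2}<N<N_{c_3}$, and real again for $N<N_{c_2}$. One of its
members crosses the $O(2N)$ FP at $N=N_{c_1}$.

We use the variables
\begin{equation} \label{var}
g=u-v/4,\qquad w=u+v/4,\qquad \delta=N-2 .
\end{equation}
In the pseudo-$\varepsilon$ expansion \cite{LGZJ} the massive $3d$
$\beta$-functions are written as $\beta_g=-\tau g+\dots$ and
$\beta_w=-\tau w+\dots$, and the physical value is $\tau=1$. The
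derivation below applies equally to minimal subtraction, with $\tau$
replaced by $\varepsilon=4-d$.

Consider first $N=2$. Put $z=\phi_1+{\rm i}\phi_2$, with components
$z^{(1)}$, $z^{(2)}$, and define
$\psi_\pm=(z^{(1)}\pm{\rm i}z^{(2)})/\sqrt2$. This is an orthogonal
transformation of the four real fields. The densities
$\rho_\pm=|\psi_\pm|^2$ satisfy
\[
\rho_++\rho_-=\phi_1^2+\phi_2^2,\qquad
(\rho_+-\rho_-)^2=4[\phi_1^2\phi_2^2-(\phi_1\cdot\phi_2)^2],
\]
so the quartic part of (\ref{H}) becomes
\begin{equation} \label{dec}
\frac1{4!}\left[g_0(\rho_+^2+\rho_-^2)+2w_0\rho_+\rho_-\right].
\end{equation}
At $w=0$ there are two independent $XY$ models. Hence the decoupled FP
$D$, with $g=g^*_{XY}$ and $w=0$, exists for every $\tau$.

To first order in $w_0$, a graph with two $\psi_+$ and two $\psi_-$
legs is a product of two $XY$ graphs, each with one insertion of
$\rho_\pm$. Apart from its canonical dimension, $w$ is therefore
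renormalized by the square of the factor for such an insertion. The
logarithmic derivative of that factor is $2-\nu^{-1}(g)$, where
$\nu(g)$ is the RG function of the $XY$ model. Thus, to all orders in
$g$,
\begin{equation} \label{lin}
\beta_w\big|_{\delta=0}=-\left[\tau-4+2\nu^{-1}(g)\right]w+O(w^2).
\end{equation}
The RG dimension of $w$ at $D$ is
\begin{equation} \label{y}
y(\tau)=\tau-4+2/\nu(\tau).
\end{equation}
For the physical value $\tau=4-d$ this is $2/\nu-d=\alpha/\nu$.

Now let $\delta\neq0$. As usual, we take the $\beta$-functions to be
smooth in $g$, $w$, $\delta$ and $\tau$. At $D$, the derivative
$\partial_g\beta_g$ is the positive correction exponent $\omega_{XY}$.
We can therefore solve $\beta_g=0$ for $g=G(w,\delta)$ and define
\[
f(w,\delta)=\beta_w\big(G(w,\delta),w,\delta\big).
\]
The FPs are the zeros of $f$. Since
$\partial_wG=-\partial_w\beta_g/\partial_g\beta_g$, the determinant of
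the stability matrix is $\partial_g\beta_g\,\partial_wf$. Two FPs thus
merge where $f=\partial_wf=0$. By (\ref{lin}),
\begin{equation} \label{f}
f=a\delta-yw+bw^2+O(\delta w,\delta^2,w^3),
\end{equation}
with coefficients $a$, $b$ that depend on $\tau$. The term $a\delta$
appears because the line $w=0$ is invariant only at $N=2$. For
$a\neq0$, the FPs form a curve $\delta=\Delta(w)$ with
\begin{equation} \label{D0}
\Delta(0)=0,\qquad \Delta'(0)=y/a .
\end{equation}
The dimension $N_{c_2}$ corresponds to the maximum of this curve. We
denote its position by $w_c$, so that $N_{c_2}-2=\Delta(w_c)$.

Our one further assumption is that this FP picture is generic. On the
arc from $w=0$ to $w=w_c$ we require $\partial_g\beta_g\neq0$ and
$\partial_\delta f\neq0$, and we require $w_c$ to be the only
stationary point of $\Delta$ there, with $\Delta''(w_c)<0$. We examine
these conditions below. They imply that $w_c$ is smooth in $\tau$ and
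that
\[
\Delta'(w)=(w_c-w)\,h(w),\qquad
h(w)=-\int_0^1\Delta''\big(w_c+s(w-w_c)\big)\,{\rm d}s,
\]
where $h$ is smooth and positive on the arc. Setting $w=0$ and using
(\ref{D0}) gives $w_c=y/[a\,h(0)]$. Integrating from $0$ to $w_c$
gives $\Delta(w_c)=w_c^2\int_0^1(1-s)h(sw_c)\,{\rm d}s$. Together they
yield the main relation of this paper:
\begin{eqnarray} \label{main}
N_{c_2}&=&2+K(\tau)\left[\frac{y(\tau)}{\tau}\right]^2,\\ \label{K}
K(\tau)&=&\frac{\tau^2}{a^2h(0)^2}\int_0^1(1-s)\,h(sw_c)\,{\rm d}s>0 .
\end{eqnarray}
No expansion in $y$ or in the couplings has been made. The function
$K$ stays smooth and positive where $y$ changes sign. At that point
$w_c=0$ and $h(0)=2b/a$, so that $K=\tau^2/(4ab)$. At $d=3$, equation
(\ref{main}) reads $N_{c_2}=2+K(\alpha/\nu)^2$, and $K\equiv K(1)$ is
a universal number.

For small $\tau$ the genericity conditions can be verified directly.
In the variables (\ref{var}) the one-loop functions \cite{KKS} are
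\begin{eqnarray*}
\beta_g&=&-\tau g+\frac{10+2\delta}{3}g^2+\frac23w^2,\\
\beta_w&=&-\tau w+\delta g^2+\frac{8-2\delta}{3}gw
+\frac{4+\delta}{3}w^2 .
\end{eqnarray*}
They give $g^*_{XY}=3\tau/10$, $y=\tau/5$ and $a=(g^*_{XY})^2$. With
$\xi=w/g$, the FP condition is
$(1-\xi)[3\delta-(2+\delta)\xi+2\xi^2]=0$. The root $\xi=1$ is the
$O(2N)$ FP, and the other two roots lie on the curve
$\delta=2\xi(1-\xi)/(3-\xi)$. This curve is strictly concave for
$\xi<3$. Its maximum, at $\xi=3-\sqrt6$, reproduces the known value
$N_{c_2}=12-4\sqrt6$. Both $\partial_g\beta_g$ and $\partial_\delta f$
are positive on the arc.

Near $y=0$, which is the case relevant for $d=3$, the arc is short and
the conditions reduce to $\omega_{XY}\neq0$ and $ab>0$. In three
dimensions $\omega_{XY}=0.789(4)$ \cite{Has19}. By conformal
perturbation theory \cite{Cardy}, $b$ at $y=0$ is a positive multiple
of the operator product coefficient of three operators
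$\rho_+\rho_-$. This coefficient equals $\lambda^2$, where $\lambda$
is the coefficient of three $XY$ energy operators. It is
$\lambda\simeq0.83$ at $d=3$ \cite{Chester}, far from zero. For $a>0$
we rely on the one-loop value and on the finite positive $K$ found in
section \ref{III}.

Equation (\ref{main}) fixes the shape of $N_{c_2}(d)$. The exponent
$\alpha$ is positive near $d=4$ and slightly negative at $d=3$. The
curve therefore descends from $2.202$, touches the line $N=2$ where
$\alpha=0$, and is rising again at $d=3$. A generic approximant to the
series for $N_{c_2}$ does not reproduce a double zero just short of
the physical point, and it can easily fall below 2. The remedy is to
divide the zero out before resumming.

The six-loop expansions of Ref. \cite{HID} are
\begin{eqnarray}\nonumber
N_{c_3}-2&=&19.797959-15.620635\,\tau+0.262060\,\tau^2
-0.150930\,\tau^3\\ \label{n3}
&&-0.039165\,\tau^4-0.029721\,\tau^5,\\ \nonumber
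N_{c_2}-2&=&0.202041-0.379365\,\tau+0.202166\,\tau^2
-0.084951\,\tau^3\\ \label{n2}
&&+0.092744\,\tau^4-0.097961\,\tau^5 .
\end{eqnarray}
For the $XY$ model, Nikitina and Sokolov \cite{NS16} give
\begin{eqnarray}\nonumber
2-3\nu&=&0.5-0.3\,\tau-0.12977778\,\tau^2-0.03954735\,\tau^3
-0.02432025\,\tau^4\\ \label{alpha}
&&-0.0032498\,\tau^5-0.012109\,\tau^6 .
\end{eqnarray}
Inserting this into (\ref{y}), we get
\begin{eqnarray}\nonumber
5y/\tau&=&1-0.930370\,\tau+0.004850\,\tau^2-0.139286\,\tau^3\\
\label{ytau}
&&+0.073490\,\tau^4-0.140478\,\tau^5 .
\end{eqnarray}
Equations (\ref{main}), (\ref{n2}) and (\ref{ytau}) then give
\begin{equation} \label{Ktau}
K=5.051-0.085\,\tau+0.474\,\tau^2+0.286\,\tau^3+0.359\,\tau^4
+0.257\,\tau^5 .
\end{equation}

The slowly decaying positive coefficients in (\ref{Ktau}) point to a
singularity a little beyond $\tau=1$. This is also where the truncated
series (\ref{n3}) vanishes, at $\tau\simeq1.26$. We therefore resum
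the product
\begin{equation} \label{R}
R=K\,(N_{c_3}-2)=\frac{(N_{c_2}-2)(N_{c_3}-2)}{(y/\tau)^2},
\end{equation}
which is symmetric in the two merging points and is again universal at
$\tau=1$. Its numerator and denominator are
\begin{eqnarray*}
(N_{c_2}-2)(N_{c_3}-2)&=&4-10.66667\,\tau+9.98134\,\tau^2
-4.96973\,\tau^3\\
&&+3.26546\,\tau^4-3.43207\,\tau^5,\\
25(y/\tau)^2&=&1-1.860741\,\tau+0.875289\,\tau^2-0.287597\,\tau^3\\
&&+0.406179\,\tau^4-0.419053\,\tau^5,
\end{eqnarray*}
and their ratio is
\begin{equation} \label{Rtau}
R=100-80.593\,\tau+12.043\,\tau^2-2.533\,\tau^3+2.586\,\tau^4
-0.669\,\tau^5 .
\end{equation}

Minimal subtraction provides an independent expansion. The six-loop
results of Refs. \cite{KKS,KP17} are
\begin{eqnarray*}
N_{c_3}&=&21.798-23.431\varepsilon+7.0882\varepsilon^2
-0.0321\varepsilon^3+4.2650\varepsilon^4-8.4436\varepsilon^5,\\
N_{c_2}&=&2.2020-0.5690\varepsilon+0.9892\varepsilon^2
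-2.2786\varepsilon^3+6.5406\varepsilon^4-21.696\varepsilon^5,\\
5y/\varepsilon&=&1-1.4\varepsilon+1.2244\varepsilon^2
-3.0473\varepsilon^3+8.7924\varepsilon^4-31.030\varepsilon^5 .
\end{eqnarray*}
Using the exact one- and two-loop coefficients,
$N_{c_3,c_2}=12\pm4\sqrt6-(12\pm28/\sqrt6)\varepsilon+\dots$, we find
\begin{equation} \label{Reps}
R=100-120\,\varepsilon+81.86\,\varepsilon^2-97.7\,\varepsilon^3
+230.5\,\varepsilon^4-494\,\varepsilon^5 .
\end{equation}

\section{Numerical estimates of the marginal dimensions} \label{III}

We evaluate (\ref{Rtau}) at $\tau=1$ with Pad\'e approximants $[L/M]$.
In the table below, the degree $L$ of the numerator increases along a
row and the degree $M$ of the denominator increases down a column,
both starting from zero:
\begin{equation} \label{pade}
R=\left[\begin{array}{cccccc}
100 & 19.41 & 31.45 & 28.92 & 31.50 & 30.83\\
55.37 & 29.88 & 29.36 & 30.20 & 30.97 & \\
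42.83 & 29.32 & 29.74 & 31.33 & & \\
37.18 & 30.80 & 30.88 & & & \\
34.41 & 30.88 & & & & \\
32.92 & & & & &
\end{array}\right].
\end{equation}
No approximant has a pole in $0<\tau<2$. The five six-loop entries
with $L\geq1$ lie between $30.8$ and $31.4$. We take
\begin{equation} \label{Rnum}
R=31(2).
\end{equation}
This error exceeds the shift from $[2/2]$ to $[3/2]$ or $[2/3]$. It
covers every five- and six-loop entry except the inverse approximant
$[0/4]$.

The $\varepsilon$-expansion (\ref{Reps}) agrees, with a larger
scatter. At five loops it gives $[3/1]=32.8$, $[2/2]=25.0$ and
$[1/3]=31.4$. At six loops it gives $[4/1]=37.5$, $[3/2]=39.0$,
$[2/3]=30.2$ and $[1/4]=30.5$.

For $N_{c_3}$ we adopt $6.1(4)$. This contains the six-loop intervals
of Refs. \cite{HID,KKS,CP04} and the central values of Refs.
\cite{SDW,FDR}. Taking the extreme ratios $29/4.5$ and $33/3.7$ in
(\ref{R}), we obtain
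\begin{equation} \label{Knum}
K=7.7(1.3).
\end{equation}
The series (\ref{Ktau}), which does not involve $N_{c_3}$, gives
comparable values. Its approximants $[4/1]$ and $[3/2]$ are $7.0$ and
$9.2$, although they have poles at $\tau=1.4$ and $\tau=1.1$.

The small factor in (\ref{main}) needs no resummation, because it is
known from simulations. The Monte Carlo result $1/\nu=1.48872(5)$
\cite{Has25a} gives
\[
y=-0.02256(10),\qquad y^2=5.09(5)\times10^{-4}.
\]
The bootstrap value $y=-0.0227(4)$ \cite{Chester} agrees. Equation
(\ref{main}) now yields
\begin{equation} \label{res}
N_{c_2}=2.0039(7).
\end{equation}

As for any resummed series, this error is an estimate and not a
rigorous bound. The gain over (\ref{old}) has a simple origin: all the
uncertainty of the resummation is multiplied by $y^2$. The result is
therefore insensitive to our choices. Suppose that $R$ is allowed the
whole range $25$--$39$ of the $\varepsilon$-expansion, and that
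$N_{c_3}$ is allowed to lie anywhere between $6.5$ and the low
NPRG-LPA value $4.7$ \cite{DDMY16}. One still finds
$2.002<N_{c_2}<2.008$.

Our value lies inside the interval of Ref. \cite{HID}. It excludes the
other intervals in Table \ref{tab1}. It also differs from the FDR
value $2.0007$, for which (\ref{main}) offers an explanation. An
approximation that respects the decoupling (\ref{dec}) obeys
(\ref{main}) with its own $XY$ exponent. With $K$ from (\ref{Knum}),
the value $2.0007$ corresponds to $|y|\simeq0.01$, which requires an
error of only $0.003$ in $\nu$. We have not checked that this is the
actual source of the difference. It does show that a direct
calculation would need $\nu$ to about $5\times10^{-4}$ to match the
accuracy of (\ref{res}).

The constant $K$ also determines the small stability exponent of the
two merging FPs. For $\delta$ of order $y^2$, equation (\ref{f}) gives
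$\partial_wf=\pm(y^2-4ab\delta)^{1/2}$ at the FPs. Hence
\begin{equation} \label{om}
\omega_\pm=\pm\left[(N_{c_2}-N)/K\right]^{1/2}
\end{equation}
to leading order in $y$. These exponents become imaginary at $N-2\simeq0.004$.

Finally, $N_{c_1}$ can also be tied to nonperturbative data, by an
elementary interpolation. One has $2N_{c_1}=N_c^{\rm cub}$
\cite{AS94}, and $N_c^{\rm cub}$ is the zero of the RG dimension
$Y_4(n)$ of the spin-4 perturbation at the $O(n)$ FP. Simulations give
$Y_4(2)=-0.1118(10)$ \cite{Has25b}, $Y_4(3)=0.0142(6)$ \cite{Has23}
and $Y_4(4)=0.125(5)$ \cite{HV11}. The parabola through these points,
\[
Y_4(3+x)=0.0142+0.1184\,x-0.0076\,x^2,
\]
vanishes at $x=-0.119$, where its slope is $0.120$. The three data
enter there with weights $0.067$, $0.986$ and $-0.052$. Adding their
errors linearly gives an uncertainty of $0.0009$ in $Y_4$. The
interpolation remainder is $|x(x^2-1)Y_4'''|/6$, and it contributes
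another $0.0003$ if $|Y_4'''|$ is as large as $|Y_4''|\simeq0.015$.
Thus $N_c^{\rm cub}=2.881(10)$ and
\begin{equation} \label{res1}
N_{c_1}=1.440(5).
\end{equation}
This estimate involves no resummation. It falls between the mutually
inconsistent six-loop values $1.431(3)$ \cite{Folk00} and $1.462(13)$
\cite{KKS}.

\section{Conclusions} \label{IV}

The difference $N_{c_2}-2$ is the square of the $XY$ exponent
$\alpha/\nu$ times a smooth positive factor. This sharpens the bound
$N_{c_2}\geq2$ into an equality, explains why $N_{c_2}$ is so close to
2 in three dimensions, and shows that $N_{c_2}(d)$ has a minimum
between $d=3$ and $d=4$. With the double zero removed, the existing
six-loop series determine $N_{c_2}$ to better than $10^{-3}$.

We have not improved the estimate of $N_{c_3}$, and our results do not
settle the order of the transition into the noncollinear phase for
$N=2,3$. The same factorization can be applied at any loop order, so
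the ten-loop functions \cite{Ribeca} should reduce the error in
(\ref{Rnum}). Relation (\ref{R}) also provides a test for functional
approximations. Their values of $N_{c_2}$, $N_{c_3}$ and $\nu$ should
combine to give $R\simeq31$, even when $N_{c_2}-2$ itself is
inaccurate.

\section*{References}
\begin{thebibliography}{99}

\bibitem{review} Pelissetto A and Vicari E 2002 {\it Phys. Rep.}
{\bf 368} 549

\bibitem{Kawamura88} Kawamura H 1988 {\it Phys. Rev.} B {\bf 38} 4916

\bibitem{DMT04} Delamotte B, Mouhanna D and Tissier M 2004
{\it Phys. Rev.} B {\bf 69} 134413

\bibitem{HID} Holovatch Yu, Ivaneyko D and Delamotte B 2004
{\it J. Phys. A: Math. Gen.} {\bf 37} 3569

\bibitem{KKS} Kompaniets M V, Kudlis A and Sokolov A I 2020
{\it Nucl. Phys.} B {\bf 950} 114874

\bibitem{SDW} S\'anchez-Villalobos C A, Delamotte B and Wschebor N 2025
{\it Phys. Rev.} E {\bf 111} 034104 (values as quoted in \cite{FDR})

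\bibitem{FDR} S\'anchez-Villalobos C A and Codello A 2026
arXiv:2612.37802

\bibitem{Reehorst} Reehorst M, Rychkov S, Sirois B and van Rees B C 2025
{\it SciPost Phys.} {\bf 18} 060

\bibitem{AS94} Antonenko S A and Sokolov A I 1994 {\it Phys. Rev.} B
{\bf 49} 15901

\bibitem{CP04} Calabrese P and Parruccini P 2004 {\it Nucl. Phys.} B
{\bf 679} 568

\bibitem{Ribeca} Ribeca P 2026 arXiv:2610.39307

\bibitem{Sak} Sak J 1974 {\it Phys. Rev.} B {\bf 10} 3957; Aharony A
1976 {\it Phase Transitions and Critical Phenomena} vol 6, ed C Domb
and M S Green (London: Academic)

\bibitem{PRV01} Pelissetto A, Rossi P and Vicari E 2001
{\it Nucl. Phys.} B {\bf 607} 605

\bibitem{Gukov} Gukov S 2017 {\it Nucl. Phys.} B {\bf 919} 583

\bibitem{ASV95} Antonenko S A, Sokolov A I and Varnashev K B 1995
{\it Phys. Lett.} A {\bf 208} 161

\bibitem{LGZJ} The method is due to B G Nickel; see Le Guillou J C and
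Zinn-Justin J 1980 {\it Phys. Rev.} B {\bf 21} 3976

\bibitem{Has19} Hasenbusch M 2019 {\it Phys. Rev.} B {\bf 100} 224517

\bibitem{Cardy} Cardy J 1996 {\it Scaling and Renormalization in
Statistical Physics} (Cambridge: Cambridge University Press) ch 5

\bibitem{Chester} Chester S M, Landry W, Liu J, Poland D,
Simmons-Duffin D, Su N and Vichi A 2020 {\it J. High Energy Phys.}
JHEP06(2020)142

\bibitem{NS16} Nikitina M A and Sokolov A I 2016 arXiv:1602.08681,
equation (10)

\bibitem{KP17} Kompaniets M V and Panzer E 2017 {\it Phys. Rev.} D
{\bf 96} 036016

\bibitem{Has25a} Hasenbusch M 2025 arXiv:2507.19265

\bibitem{DDMY16} Delamotte B, Dudka M, Mouhanna D and Yabunaka S 2016
{\it Phys. Rev.} B {\bf 93} 064405

\bibitem{Has25b} Hasenbusch M 2025 arXiv:2510.19473

\bibitem{Has23} Hasenbusch M 2023 {\it Phys. Rev.} B {\bf 107} 024409

\bibitem{HV11} Hasenbusch M and Vicari E 2011 {\it Phys. Rev.} B
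{\bf 84} 125136

\bibitem{Folk00} Folk R, Holovatch Yu and Yavors'kii T 2000
{\it Phys. Rev.} B {\bf 62} 12195

\end{thebibliography}

\end{document}
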